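\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\opi}{\overline{\pi}}

\begin{document}

\title{Branching processes with interactions: sharp criteria for explosion and coming down from infinity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez Casanova, Pardo and P\'erez showed that a branching process with interactions comes down from infinity if it is subcritical cooperative, has offspring of finite mean and has no annihilation. We replace these assumptions by necessary and sufficient conditions which allow both annihilation and catastrophes.

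In the subcritical cooperative regime, with no moment assumption on the offspring, one integral test decides whether the process explodes or comes down from infinity. It follows that a test conjectured by Berzunza Ojeda and Pardo is valid for all offspring laws exactly under an $L\log L$ condition on the interactions. In the supercritical regime, catastrophes never prevent explosion. In the critical regime, we characterise coming down from infinity for all offspring laws of finite mean, and for arbitrary offspring laws when there are no catastrophes. We also locate the threshold between recurrence and transience.
\end{abstract}

\textbf{Keywords}: Branching coalescing processes, explosion, coming down from infinity, Lyapunov functions, uniform ergodicity.

\textbf{MSC}: Primary 60J80; Secondary 60J27, 60K35.

\section{Introduction and main results.}

In a classical branching process individuals ignore each other, so the size of the population has no effect on its growth rate per capita. Interactions change this picture most visibly when the population is very large. Competition may bring it to a moderate size in a time which does not depend on the initial state, whereas cooperation, or rare but very large litters, may produce infinitely many individuals in finite time. The first behaviour is called \emph{coming down from infinity} and the second \emph{explosion}. Our purpose is to decide which of them occurs for the \emph{branching processes with interactions} of Gonz\'alez Casanova, Pardo and P\'erez \cite{GPP}. This family contains the logistic branching process of Lambert \cite{La}, the block counting processes of $\Lambda$-coalescents and several ancestral processes of population genetics.

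We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $d,c,a$ and $\pi_i,b_i$, for $i\in\N$, be nonnegative numbers with $\rho:=\sum_{i\ge1}\pi_i<\infty$ and $\sum_{i\ge1}b_i<\infty$, and let $\Lambda$ be a finite measure on $(0,1]$. A population of size $n$ changes through the following events:
\begin{itemize}
\item[i)] \emph{death and reproduction:} it jumps to $n-1$ at rate $dn$ and to $n+i$ at rate $\pi_in$;
\item[ii)] \emph{competition, annihilation and cooperation:} it jumps to $n-1$, $n-2$ and $n+i$ at rates $cn(n-1)$, $an(n-1)$ and $b_in(n-1)$, respectively;
\item[iii)] \emph{catastrophes:} at each atom $(t,y)$ of a Poisson measure with intensity $\ud t\,y^{-2}\Lambda(\ud y)$, individuals are marked independently with probability $y$, and all marked individuals but one die.
\end{itemize}
In \cite{GPP} the measure $\Lambda$ may also charge $0$. Such an atom amounts to adding $\Lambda(\{0\})/2$ to $c$, and we assume that this has been done.

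Put $b_{-2}=a$, $b_{-1}=c$ and $b_0=0$. Let $J=J_{n,y}:=(B-1)^+$, where $B$ is binomial with parameters $n$ and $y$. The generator is $Q=Q_B+Q_P+Q_C$, where
\begin{align*}
Q_Bf(n)&=dn\big(f(n-1)-f(n)\big)+n\sum_{i\ge1}\pi_i\big(f(n+i)-f(n)\big),\\
Q_Pf(n)&=n(n-1)\sum_{i\ge-2}b_i\big(f(n+i)-f(n)\big),\\
Q_Cf(n)&=\int_{(0,1]}\E\big[f(n-J_{n,y})-f(n)\big]\frac{\Lambda(\ud y)}{y^2}.
\end{align*}
We denote by $Z$ the minimal chain with generator $Q$, by $\PP_n$ its law started from $n\in\N_0$ and by $\zeta$ its explosion time, so that $Z_t=\infty$ for $t\ge\zeta$. We set $\tau_N=\inf\{t\ge0:Z_t\le N\}$ and
\[
\mm:=-d+\sum_{i\ge1}i\pi_i,\qquad \varsigma:=-c-2a+\sum_{i\ge1}ib_i .
\]
Both parameters may equal $+\infty$. Following \cite{GPP}, the regimes $\varsigma<0$, $\varsigma=0$ and $\varsigma>0$ are called \emph{subcritical}, \emph{critical} and \emph{supercritical cooperative}.

The process is \emph{conservative} if $\PP_n(\zeta<\infty)=0$ for all $n$. We call it \emph{explosive} if $\PP_n(\zeta<\infty)\to1$ as $n\to\infty$. In that case arbitrarily large states are accessible from each $n\ge2$, so explosion has positive probability from each $n\ge2$. We say that $Z$ \emph{comes down from infinity} if
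\begin{equation}\label{cdi}
\lim_{N\to\infty}\inf_{n\in\N}\PP_n(Z_t\le N)=1\qquad\text{for all }t>0,
\end{equation}
and that it \emph{stays infinite} if $\PP_n(\tau_N\le t)\to0$ as $n\to\infty$, for all $N$ and $t$. When $a=0$ the chain is stochastically monotone, and \eqref{cdi} is the definition of \cite{GPP}: the limit of the laws $\PP_n$ is finite at every positive time. With annihilation we still use \eqref{cdi}, and we do not discuss the convergence of $\PP_n$. All these notions refer to the minimal chain, which is not allowed to return after exploding.

Let us review what is known. Under the assumption $\mm<\infty$, it is proved in \cite{GPP} that $Z$ is conservative if $\varsigma\le0$, and that it may explode if $\varsigma>0$ and $\Lambda\equiv0$. The main results there (Theorems 3 and 4) assume $\mm<\infty$, $\varsigma<0$ and $a=0$. They state that $Z$ comes down from infinity and that, if $d=0<\rho$, it converges to equilibrium uniformly in the initial state.

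For $a=0$, $\Lambda\equiv0$ and $\varsigma\le0$, Berzunza Ojeda and Pardo \cite{BP} removed the assumption $\mm<\infty$. They found an exact explosion test when $\varsigma<0$ and either $d=0$, or $d\le c$ with no cooperation. They gave sufficient conditions in the other cases, as well as a sufficient condition for coming down from infinity. The speed of coming down for $\varsigma<0$ is studied in \cite{BP2}. For $\Lambda\equiv0$ and $a>0$, see Chen et al.\ \cite{CLCZ} on non-explosion and extinction probabilities. The case of reproduction, competition and catastrophes alone is that of simple fragmentation-coalescence processes, treated by Foucart \cite{F22}, Foucart and Zhou \cite{FZ} and Ji and Zhou \cite{JZ}. Related continuous-state models appear in \cite{F19,FR,FV,LYZ}.

Our criteria are expressed through two functions of $u\ge0$, namely
\[
\opi(u):=\sum_{i>u}\pi_i\qquad\text{and, when }\varsigma\le0,\qquad
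D(u):=|\varsigma|+\sum_{i>u}ib_i+\frac12\Lambda\big(\{y:uy<1\}\big).
\]
One may think of $D(u)$ as the effective competition rate in a population of size $u$. It decreases to $|\varsigma|$. For $\varsigma<0$, let
\[
\mathcal S:=\int_1^\infty\exp\left\{-\int_1^u\frac{\opi(v)}{D(v)}\frac{\ud v}{v}\right\}\frac{\ud u}{u}.
\]
Our first result settles both questions for every process outside the critical regime.

\begin{theorem}\label{thm1}
Assume only that $\varsigma\neq0$.
\begin{itemize}
\item[i)] If $\varsigma<0$ and $\mathcal S=\infty$, then $Z$ is conservative and comes down from infinity.
\item[ii)] If $\varsigma<0$ and $\mathcal S<\infty$, or if $\varsigma>0$, then $Z$ is explosive and stays infinite.
\end{itemize}
\end{theorem}

The authors of \cite{GPP} expected that some supercritical processes with catastrophes explode. By part (ii), all of them do. In the subcritical regime, $\mathcal S=\infty$ holds whenever $\sum_i\pi_i\log i<\infty$. If $\opi(u)\sim\lambda/\log u$, then $Z$ comes down from infinity for $\lambda<|\varsigma|$ and is explosive for $\lambda>|\varsigma|$.

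Tests of this shape go back to Foucart \cite{F19} and to \cite{BP}, where they come from a time change to a branching process with immigration or a process of Ornstein--Uhlenbeck type. As noted in \cite{BP}, that method does not cover annihilation or catastrophes. We estimate $Q$ uniformly over a class of test functions, and then absorb the error in the test function itself. Correcting an almost harmonic function by an integrable term is a familiar device for chains with asymptotically zero drift, see \cite{DKW}.

Let $\mathcal S_0$ be defined as $\mathcal S$ with $D$ replaced by its limit $|\varsigma|$. Conjecture 1 in the arXiv version of \cite{BP} asserts, after the change of variable $u\mapsto1/(1-u)$, that for $a=0$, $\Lambda\equiv0$ and $\varsigma<0$ explosion is possible if and only if $\mathcal S_0<\infty$. Theorem \ref{thm1} confirms the prediction that $d$ plays no role. The conjectured test itself needs an extra hypothesis.

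\begin{corollary}\label{cor1}
Fix $d,c,a,(b_i)$ and $\Lambda$ with $\varsigma<0$. The equivalence ``$Z$ is explosive if and only if $\mathcal S_0<\infty$'' holds for every summable sequence $(\pi_i)$ if and only if
\begin{equation}\label{llogl}
\sum_{i\ge1}b_i\,i\log i+\int_{(0,1]}\log(1/y)\,\Lambda(\ud y)<\infty.
\end{equation}
\end{corollary}

For a concrete counterexample, take $a=0$, $\Lambda\equiv0$ and $\varsigma=-1$, with $D(n)=1+2/\log\log n$ and $\opi(n)=D(n)/\log n$ for large integers $n$. Then $\mathcal S_0<\infty=\mathcal S$.

We turn to the critical regime. For $\varsigma\le0$, define
\begin{equation}\label{theta}
\theta(u):=1+\int_0^uD(v)\ud v=1+|\varsigma|u+V(u)+\tfrac12W(u),\qquad
\mathcal I:=\int_1^\infty\frac{\ud u}{u\,\theta(u)},
\end{equation}
where
\[
V(u):=\sum_{i\ge1}b_i\,i\,(i\wedge u)\qquad\text{and}\qquad W(u):=\int_{(0,1]}(u\wedge y^{-1})\Lambda(\ud y).
\]
The function $\theta$ is concave and nondecreasing, and $\theta(u)/u$ is nonincreasing. Clearly $\mathcal I<\infty$ when $\varsigma<0$.

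\begin{theorem}\label{thm2}
Assume that $\varsigma=0$.
\begin{itemize}
\item[i)] Suppose that $\mm<\infty$ or, more generally, that
\begin{equation}\label{H}
\int_0^\infty\frac{\opi(u)}{\theta(u)}\ud u<\infty.
\end{equation}
Then $Z$ is conservative. If moreover $\mathcal I<\infty$, then $Z$ comes down from infinity.
\item[ii)] If $\mathcal I=\infty$ and $\Lambda(\{1\})=0$, then $Z$ stays infinite, whatever the sequence $(\pi_i)$.
\end{itemize}
\end{theorem}

An atom at $1$ is excluded in (ii) because it reduces any population to one individual at a constant rate. For a pure $\Lambda$-coalescent, $\mathcal I<\infty$ is the criterion of Schweinsberg \cite{Sc}, whose test function we adapt. Without pairwise interactions, \eqref{H} is a condition introduced in \cite{F22}. The new ingredient is $V$, which shows that the \emph{fluctuations} of the pairwise interactions act like additional catastrophes.

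For instance, let $\Lambda\equiv0$, $\varsigma=0$, $\mm<\infty$ and $b_i\sim i^{-3}(\log i)^{p-1}$ with $p>0$. Then $\theta(u)$ is of order $(\log u)^p$. Hence $Z$ comes down from infinity exactly when $p>1$, even if its mean drift $\mm n$ is positive. The fact that noise alone can have this effect is known for continuous-state models, see Li, Yang and Zhou \cite{LYZ}.

When there are no catastrophes, condition \eqref{H} can be dispensed with. For $x\in(0,1)$, put
\[
\alpha(x):=\sum_{i\ge-2}b_i(x^{i+2}-x^2),\qquad \mu(x):=d(1-x)+\sum_{i\ge1}\pi_i(x^{i+1}-x).
\]
Suppose that $\varsigma\le0$ and $a+c>0$. Then $\alpha(x)>0$, because $x^i-1>i\log x$ for $i\ne0$. We may therefore define $s(x):=\exp\{-\int_{1/2}^x\mu(y)/\alpha(y)\,\ud y\}$, $w:=1/(\alpha s)$ and
\[
\mathcal E:=\int_{1/2}^1s(x)\int_x^1w(y)\,\ud y\,\ud x,\qquad
\mathcal F:=\int_{1/2}^1s(x)\int_{1/2}^xw(y)\,\ud y\,\ud x .
\]

\begin{theorem}\label{thm3}
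Assume that $\Lambda\equiv0$, $\varsigma\le0$ and $a+c>0$. Then $Z$ is explosive if $\mathcal E<\infty$ and conservative if $\mathcal E=\infty$. It comes down from infinity if $\mathcal E=\infty$ and $\mathcal F<\infty$, and it stays infinite otherwise.
\end{theorem}

The excluded case $a+c=0$ is the classical branching process. The two integrals are Feller's tests at $1$ for the operator $\alpha\partial_x^2+\mu\partial_x$. They already appear in the sufficient conditions of \cite{BP}, with $a=0$ and, for explosion, $d=0$; see also \cite{FV}. What Theorem \ref{thm3} adds is that the tests are exact, for all $a$ and $d$.

Next, we relate these results to the long term behaviour. Here $\|\cdot\|$ is the total variation distance.

\begin{proposition}\label{prop1}
If $Z$ comes down from infinity, then $\sup_n\EE_n[\tau_1]<\infty$. Moreover, there are a stationary distribution $\nu$ on $\N_0$ and constants $C,\delta>0$ such that, with $p_n=\PP_n(\tau_1<\infty,Z_{\tau_1}=0)$,
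\begin{equation}\label{unif}
\sup_{n\in\N}\big\|\PP_n(Z_t\in\cdot)-p_n\delta_0-(1-p_n)\nu\big\|\le Ce^{-\delta t},\qquad t\ge0.
\end{equation}
If $Z$ stays infinite, then $\sup_n\EE_n[\tau_1]=\infty$, and the supremum in \eqref{unif} equals $1$ for every $t$ and every probability measure $\nu$ on $\N_0$.
\end{proposition}

Note that $p_n=0$ for $n\in\N$ when $a=0$. Theorems \ref{thm1} and \ref{thm2} and Proposition \ref{prop1} immediately give the following exact form of the results of \cite{GPP} on explosion, uniform ergodicity and coming down from infinity.

\begin{corollary}\label{cor2}
Assume that $\mm<\infty$. Then $Z$ is conservative if and only if $\varsigma\le0$. If also $\Lambda(\{1\})=0$, the following are equivalent:
\begin{itemize}
\item[i)] $\varsigma\le0$ and $\mathcal I<\infty$;
\item[ii)] $Z$ comes down from infinity;
\item[iii)] $\sup_n\EE_n[\tau_1]<\infty$;
\item[iv)] \eqref{unif} holds for some probability measure $\nu$ on $\N_0$ and some $C,\delta>0$.
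\end{itemize}
\end{corollary}

There is also a consequence for population genetics. When $a=0$, $\varsigma\le0$ and $\mm<\infty$, Theorem 2 of \cite{GPP} provides a frequency process $X$ in $[0,1]$ with $\E_x[X_t^n]=\EE_n[x^{Z_t}]$. Letting $n\to\infty$, we see that for $\Lambda(\{1\})=0$, $x\in(0,1)$ and $t>0$, the fixation probability $\mathbb P_x(X_t=1)$ is positive if and only if $\mathcal I<\infty$.

Finally, a critical process which stays infinite may still be recurrent. It was conjectured in \cite{GPP} that recurrence then depends on the branching parameters too. Our last result shows how. Let
\[
\sigma^2:=c+4a+\sum_{i\ge1}i^2b_i,\qquad \chi:=\int_{(0,1]}\log\frac1{1-y}\,\frac{\Lambda(\ud y)}{y^2},
\]
both with values in $[0,\infty]$.

\begin{theorem}\label{thm4}
Assume that $\varsigma=0$ and $\mm<\infty$.
\begin{itemize}
\item[i)] If $\mm<\sigma^2/2+\chi$, then $\EE_n[\tau_1]\le C(1+\log n)$ for some $C$ and all $n\in\N$. In particular, $Z$ dies out almost surely if $d>0$, and the state $1$ is positive recurrent if $a=d=0<\rho$.
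\item[ii)] If $\mm>\sigma^2/2+\chi$, then $\PP_n(Z_t\to\infty)$ is positive for all $n\in\N$ and tends to $1$ as $n\to\infty$.
\end{itemize}
\end{theorem}

Without pairwise interactions, the threshold $\chi$ is that of Foucart \cite{F13}, Griffiths \cite{Gr} and Gonz\'alez Casanova and Span\`o \cite{GS}. A birth and death example is treated in \cite{GMP}. Further work of Gonz\'alez Casanova et al.\ on the critical regime with $\mm<\infty$ and $\sigma^2<\infty$ is announced in \cite{BP}. We have not seen it, and it may overlap with our results in that case.

Two cases are not decided here. One is explosion and coming down from infinity when $\varsigma=0$, $\Lambda\not\equiv0$ and \eqref{H} fails, beyond what Theorem \ref{thm2}(ii) says. This requires $\mm=\infty$, and results for particular families can be found in \cite{F22,FZ,JZ}. The other is the equality $\mm=\sigma^2/2+\chi$ in Theorem \ref{thm4}.

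\section{Proofs}

\subsection{Lyapunov functions and estimates for catastrophes}

We begin with standard criteria of Foster--Lyapunov type (compare \cite{MT}), in the form that we need. Test functions are always such that the series defining $Qf(n)$ converge.

\begin{lemma}\label{lyap}
Let $N\in\N$, $f:\N_0\to[0,\infty)$, $\delta>0$ and $C\ge0$.
\begin{itemize}
\item[i)] If $Qf(n)\le-\delta$ for $n>N$, then $\EE_n[\tau_N\wedge\zeta]\le f(n)/\delta$.
\item[ii)] If $f(n)\to\infty$ and $Qf(n)\le C$ for $n>N$, then $Z$ is conservative.
\item[iii)] If $f$ is positive and nonincreasing and $Qf(n)\le Cf(n)$ for $n>N$, then $\PP_n(\tau_N\le t)\le e^{Ct}f(n)/f(N)$.
\item[iv)] If $Z$ is conservative and $\lim_{N\to\infty}\sup_n\PP_n(\tau_N>t)=0$ for all $t>0$, then $Z$ comes down from infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_L=\inf\{t:Z_t\ge L\}$, which increases to $\zeta$. For (i), apply Dynkin's formula to $f(Z_t)$ at time $t\wedge\tau_N\wedge T_L$ and let $L,t\to\infty$. For (iii), apply it to $e^{-Ct}f(Z_t)$ and let $L\to\infty$.

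In case (ii) the same formula gives $\PP_n(T_L\le t\wedge\tau_N)\le(f(n)+Ct)/\inf_{j\ge L}f(j)$. Hence, from any state, there is no explosion before $\tau_N$. An exploding path visits $\{0,\dots,N\}$ only finitely often, so the Markov property at the jump times rules out explosion. Part (iv) follows from
\[
\PP_n(Z_t\ge L)\le\PP_n(\tau_N>t)+\max_{j\le N}\PP_j(T_L\le t),
\]
by letting first $L$ and then $N$ tend to infinity.
\end{proof}

Let $\gamma(n):=\int\E[J_{n,y}]\,y^{-2}\Lambda(\ud y)$ be the rate at which catastrophes remove individuals.

\begin{lemma}\label{cat}
For $n\ge2$, $y\in(0,1]$ and $J=J_{n,y}$,
\begin{gather}
\binom n2y^2-\binom n3y^3\le\E[J]\le ny\wedge\binom n2y^2,\qquad \E[J^2]\le n^2y^2,\label{J1}\\
\E\left[\frac{J^2}{n(n-J)}\right]\le\frac{y^2}{1-y},\qquad \E\left[\frac n{n-J}\right]\le\frac1{1-y}.\label{J2}
\end{gather}
Moreover $nW(n)/12\le\gamma(n)\le nW(n)$, and $\gamma(n)=o(n^2)$.
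\end{lemma}

\begin{proof}
The identities $\E[J]=ny-1+(1-y)^n$ and $J(J+1)=B(B-1)$ give \eqref{J1}. If $B'$ is binomial with parameters $n-2$ and $1-y$, then for $y<1$
\[
\E\left[\frac{J(J+1)}{n-J}\right]=n(n-1)y^2\,\E\left[\frac1{1+B'}\right]=ny^2\,\frac{1-y^{n-1}}{1-y}.
\]
This proves the first bound in \eqref{J2}. The second follows from $\frac n{n-J}=1+\frac Jn+\frac{J^2}{n(n-J)}$.

The upper bound on $\gamma$ follows from \eqref{J1}. For the lower bound, note that $\E[J]\ge n^2y^2/12$ if $ny\le2$, by \eqref{J1}, and that $\E[J]\ge ny-1\ge ny/2$ otherwise. Finally, $W(n)/n\to0$ by dominated convergence.
\end{proof}

The next lemma measures the combined effect of the interactions on concave functions.

\begin{lemma}\label{conc}
Assume that $\varsigma\le0$. Let $f\in C^1([1,\infty))$ be such that $uf'(u)$ is positive and nonincreasing. For $N\ge4$, put $f_N(n)=f(n\vee\frac N2)-f(\frac N2)$. Then
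\[
(Q_P+Q_C)f_N(n)\le-\frac1{12}\,nf'(n)\big(\theta(n)-1\big),\qquad n>N.
\]
\end{lemma}

\begin{proof}
We have $f'(n+v)\le f'(n)\,n/(n+v)$ for $v\ge0$. Thus, for $i\ge1$,
\[
f(n+i)-f(n)-if'(n)\le-f'(n)\int_0^i\frac{v\,\ud v}{n+v}\le-f'(n)\frac{i(i\wedge n)}{4n}.
\]
For $i=-1,-2$ the left-hand side is nonpositive, since $f$ is concave. As $n-2\ge N/2$, we get
\[
Q_Pf_N(n)\le n(n-1)f'(n)\Big(\varsigma-\frac{V(n)}{4n}\Big)\le-nf'(n)\Big(\frac{|\varsigma|n}2+\frac{V(n)}8\Big).
\]
Concavity also gives $f_N(n)-f_N(n-J)\ge f'(n)(J\wedge\frac n2)\ge f'(n)J/2$. By Lemma \ref{cat}, it follows that $Q_Cf_N(n)\le-nf'(n)W(n)/24$. We conclude with \eqref{theta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

Assume for the moment that $\varsigma<0$. We first build one function which dominates all error terms. Let $\Lambda^*$ be the image of $\Lambda$ under $y\mapsto1/y$, and consider the finite measures on $[1,\infty)$
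\[
M_0=\sum_{i\ge1}ib_i\delta_i+\frac12\Lambda^*,\qquad M=M_0+\delta_1+\sum_{i\ge1}\pi_i\delta_i .
\]
Then $D(u)=|\varsigma|+M_0((u,\infty))$. For $u\ge1$, put
\[
\varepsilon(u):=\int\Big(\frac ur\wedge\frac ru\Big)^{1/2}M(\ud r).
\]
This function is locally Lipschitz, with $|u\varepsilon'(u)|\le\varepsilon(u)/2$ almost everywhere, and $\varepsilon(u)\ge u^{-1/2}$. By dominated convergence and Fubini's theorem,
\begin{equation}\label{eps}
\lim_{u\to\infty}\varepsilon(u)=0,\qquad\int_1^\infty\varepsilon(u)\frac{\ud u}u\le4M([1,\infty))<\infty .
\end{equation}
Let $\mathcal L$ be the class of functions $\ell:[1,\infty)\to(0,\infty)$ such that
\[
\Big|\log\frac{\ell(v)}{\ell(u)}\Big|\le\frac14\Big|\log\frac vu\Big|\quad\text{for all }u,v\ge1,\qquad\text{and}\qquad\int_1^\infty\opi(v)\ell(v)\frac{\ud v}v<\infty .
\]
It is essential that the constant in the next lemma does not depend on $\ell$.

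\begin{lemma}\label{key}
Assume that $\varsigma<0$. There is $K<\infty$ such that, for every $\ell\in\mathcal L$ and $n\ge4$, the function $f(u)=\int_1^{u\vee1}\ell(v)\,\ud v/v$ satisfies
\[
\left|\frac{Qf(n)}n+D(n)\ell(n)-\int_n^\infty\opi(v)\ell(v)\frac{\ud v}v\right|\le K\varepsilon(n)\ell(n).
\]
\end{lemma}

\begin{proof}
All implicit constants below depend only on the parameters of $Z$. For $u\ge1$ and $ut\ge1$, we have $f(ut)-f(u)=\int_1^t\ell(uz)\,\ud z/z$. The definition of $\mathcal L$ therefore gives
\begin{align}
f(ut)-f(u)&=\ell(u)\big(t-1+O((t-1)^2)\big),\qquad \tfrac12\le t\le2,\label{E1}\\
|f(ut)-f(u)|&\le4\ell(u)\,(t\vee t^{-1})^{1/4}.\label{E2}
\end{align}

\emph{Branching.} Deaths contribute $O(\ell(n)/n)$ to $Q_Bf(n)/n$. By \eqref{E1}, we have $f(n+i)-f(n)=O(\ell(n)i/n)$ for $1\le i\le n$, while for $i>n$
\[
f(n+i)-f(i)=O(\ell(i)n/i)=O\big(\ell(n)(n/i)^{3/4}\big).
\]
Since $\sum_{i>n}\pi_i(f(i)-f(n))=\int_n^\infty\opi(v)\ell(v)\,\ud v/v$, we obtain
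\[
\frac{Q_Bf(n)}n=\int_n^\infty\opi(v)\ell(v)\frac{\ud v}v+O(\varepsilon(n)\ell(n)).
\]

\emph{Pairwise interactions.} For $-2\le i\le n$, \eqref{E1} gives $(n-1)(f(n+i)-f(n))=\ell(n)(i+O(i^2/n))$. For $i>n$, \eqref{E2} shows that the same quantity is $O(\ell(n)\,i\,(n/i)^{3/4})$. Hence
\[
\frac{Q_Pf(n)}n=\ell(n)\Big(\sum_{-2\le i\le n}ib_i+O(\varepsilon(n))\Big)=-\ell(n)\Big(|\varsigma|+\sum_{i>n}ib_i+O(\varepsilon(n))\Big).
\]

\emph{Catastrophes.} Using \eqref{E1} for $j\le n/2$ and \eqref{E2} for $n/2<j\le n-1$, we find
\[
f(n-j)-f(n)=-\ell(n)\Big(\frac jn+O\Big(n^{1/4}\frac{j^2}{n^2}\Big)\Big).
\]
By \eqref{J1}, this yields $Q_Cf(n)/n=-\ell(n)(\gamma(n)/n^2+O(n^{-3/4}))$. Again by \eqref{J1}, the ratio $\E[J]/(ny)^2$ equals $\frac12+O(n^{-1}+ny)$ when $ny<1$, and is at most $1/(ny)$ otherwise. Therefore
\[
\frac{Q_Cf(n)}n=-\ell(n)\Big(\frac12\Lambda(\{y:ny<1\})+O(\varepsilon(n))\Big).
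\]
The three estimates add up to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first treat the case $\varsigma<0$. Apply Lemma \ref{conc} with $f(u)=-1/u$, so that $0\le f_N\le2/N$. For $n>N$ we get
\[
Qf_N(n)\le\sum_{i\ge1}\pi_i\frac i{n+i}-\frac{|\varsigma|}{12},
\]
and the sum tends to $0$ as $n\to\infty$. By Lemma \ref{lyap}(i), for all large $N$,
\begin{equation}\label{exit}
\sup_n\EE_n[\tau_N\wedge\zeta]\le\frac{26}{|\varsigma|N}.
\end{equation}

Next, we build a superharmonic and a subharmonic function. Let $\widetilde D(u)=|\varsigma|+\int\frac r{r+u}M_0(\ud r)$. Then $|\widetilde D-D|\le\varepsilon$ and $|u\widetilde D'(u)|\le\varepsilon(u)$. With $K$ as in Lemma \ref{key}, put $D_\pm=\widetilde D\pm(K+1)\varepsilon$. These functions satisfy
\begin{equation}\label{Dpm}
D_-\le D-K\varepsilon,\qquad D_+\ge D+K\varepsilon,\qquad|D_\pm-D|\le(K+2)\varepsilon,
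\end{equation}
and $|uD_\pm'(u)|\le(K+2)\varepsilon(u)$ almost everywhere. Choose $u_0\ge4$ such that
\[
D_\pm\ge|\varsigma|/2\qquad\text{and}\qquad\opi+(K+2)\varepsilon\le|\varsigma|/8\qquad\text{on }[u_0,\infty).
\]
For $u\ge u_0$, define
\[
H_\pm(u)=\exp\left\{-\int_{u_0}^u\frac{\opi(v)}{D_\pm(v)}\frac{\ud v}v\right\},\qquad\ell_\pm(u)=\frac{H_\pm(u)}{D_\pm(u)},
\]
and let $\ell_\pm(u)=\ell_\pm(u_0)$ for $u\le u_0$. The choice of $u_0$ ensures that $|u(\log\ell_\pm)'(u)|\le1/4$ almost everywhere. Moreover, for $n\ge u_0$,
\[
\int_n^\infty\opi(v)\ell_\pm(v)\frac{\ud v}v=H_\pm(n)-H_\pm(\infty)=D_\pm(n)\ell_\pm(n)-H_\pm(\infty).
\]
Thus $\ell_\pm\in\mathcal L$. Let $f_\pm$ be the corresponding functions in Lemma \ref{key}. That lemma and \eqref{Dpm} give
\begin{equation}\label{harm}
Qf_-(n)\le0\qquad\text{and}\qquad Qf_+(n)\ge-nH_+(\infty),\qquad n\ge u_0.
\end{equation}
By \eqref{eps} and \eqref{Dpm}, the ratio of $\ell_\pm(u)$ to $\exp\{-\int_1^u\frac{\opi(v)}{vD(v)}\ud v\}$ is bounded away from $0$ and $\infty$. Hence each of $f_\pm(\infty)$ is finite if and only if $\mathcal S<\infty$.

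If $\mathcal S=\infty$, then $Z$ is conservative, by Lemma \ref{lyap}(ii) applied to $f_-$. It comes down from infinity by \eqref{exit} and Lemma \ref{lyap}(iv).

If $\mathcal S<\infty$, then $f_+(\infty)<\infty$, which forces $H_+(\infty)=0$. The function $h=f_+(\infty)-f_+$ is positive and decreases to $0$. By \eqref{harm}, $Qh(n)\le0$ for $n\ge u_0$. Lemma \ref{lyap}(iii) gives, for $N\ge u_0$,
\[
\PP_n(\tau_N<\infty)\le h(n)/h(N)\longrightarrow0\qquad\text{as }n\to\infty.
\]
So $Z$ stays infinite. Since $\tau_N\wedge\zeta<\infty$ almost surely for large $N$, by \eqref{exit}, it is also explosive.

Now let $\varsigma\in(0,\infty]$ and take $h(n)=(n\vee1)^{-1/2}$. Choose $L$ such that $\varsigma_L:=\sum_{-2\le i\le L}ib_i>0$. As $h$ is nonincreasing,
\[
Q_Bh(n)\le O(n^{-1/2})\qquad\text{and}\qquad Q_Ph(n)\le-\big(\varsigma_L/2+o(1)\big)\sqrt n.
\]
By considering $j\le n/2$ and $j>n/2$ separately, we see that $h(n-j)-h(n)\le2jn^{-3/2}+4j^2n^{-2}$. Lemma \ref{cat} then gives
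\[
Q_Ch(n)\le2\gamma(n)n^{-3/2}+4\Lambda((0,1])=o(\sqrt n).
\]
Hence $Qh(n)\le-1$ for large $n$. By Lemma \ref{lyap}(i) and (iii), for large $N$ we have $\tau_N\wedge\zeta<\infty$ almost surely and $\PP_n(\tau_N<\infty)\le\sqrt{N/n}$. Thus $Z$ is explosive and stays infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $x\ge0$, put $\eta(x)=1-|\varsigma|/D(e^x)\in[0,1)$ and $A(x)=|\varsigma|^{-1}\int_0^x\opi(e^z)\ud z$. By Fubini's theorem, \eqref{llogl} is equivalent to $\int_0^\infty\eta(x)\ud x<\infty$. Moreover,
\[
\mathcal S_0=\int_0^\infty e^{-A(x)}\ud x,\qquad\mathcal S=\int_0^\infty\exp\Big\{-A(x)+\int_0^x\eta\,\ud A\Big\}\ud x .
\]
Since $A'$ is bounded, \eqref{llogl} implies that these integrals converge or diverge together, and Theorem \ref{thm1} applies.

Suppose now that $\eta$ is not integrable. We construct $A$ recursively, starting from $x_0=0$ and $A(0)=0$. Given $x_k$ and $A(x_k)$, let $r_k=2^ke^{-A(x_k)}$. Choose $x_{k+1}>x_k$ with $e^{x_{k+1}}\in\N$ and
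\[
r_k\int_{x_k}^{x_{k+1}}\eta(x)\ud x\ge1,
\]
and give $A$ the slope $r_k$ on $[x_k,x_{k+1}]$. Then $r_k(x_{k+1}-x_k)\ge1$, so that $r_{k+1}\le2r_k/e$ and $x_k\to\infty$. This function $A$ comes from the summable sequence with $\pi_i=|\varsigma|(r_k-r_{k+1})$ for $i=e^{x_{k+1}}$, and $\pi_i=0$ for all other $i$.

The integral of $e^{-A}$ over $[x_k,x_{k+1}]$ lies between $2^{-k-1}$ and $2^{-k}$, while $\int_0^{x_k}\eta\,\ud A\ge k$. Therefore $\mathcal S_0\le2$ and $\mathcal S=\infty$, and $Z$ is conservative by Theorem \ref{thm1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
Throughout the proof, $F(u)=\int_1^{u\vee1}\frac{\ud v}{v\theta(v)}$.

We start with (i). Let $\beta(n)=\int_0^\infty\opi(v)\frac n{n+v}\ud v$. Since $\theta$ is nondecreasing and $\theta(u)/u$ is nonincreasing,
\[
\frac n{(n+v)\theta(n)}\le\frac1{\theta(v)}\qquad\text{for all }v\ge0.
\]
Thus \eqref{H} implies that $\beta=O(\theta)$. By dominated convergence, $\beta=o(\theta)$ if $\theta$ is unbounded. For $f$ as in Lemma \ref{conc} and $n>N$, we have
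\[
Q_Bf_N(n)\le n\int_0^\infty\opi(v)f'(n+v)\ud v\le nf'(n)\beta(n),
\]
and so
\begin{equation}\label{crit}
Qf_N(n)\le nf'(n)\Big(\beta(n)-\frac{\theta(n)-1}{12}\Big).
\end{equation}
For $f=\log$ the right-hand side is bounded above, whether or not $\theta$ is bounded. Hence $Z$ is conservative by Lemma \ref{lyap}(ii).

If $\mathcal I<\infty$, then $\theta$ is unbounded, and for $f=F$ the right-hand side of \eqref{crit} tends to $-1/12$. By Lemma \ref{lyap}(i), for large $N$,
\[
\sup_n\EE_n[\tau_N]\le13\int_{N/2}^\infty\frac{\ud u}{u\theta(u)}.
\]
Lemma \ref{lyap}(iv) completes the proof of (i).

We now prove (ii). Let $h=e^{-F}$, which decreases to $0$, and let $k(u)=-h'(u)=h(u)/(u\theta(u))$ for $u\ge1$. The function $k$ is decreasing. Both $uh(u)$ and $u/\theta(u)$ are nondecreasing, hence so is their product $u^3k(u)$. Consequently, for $n\ge4$,
\begin{align}
k(n)-k(n+v)&\le3k(n)(v\wedge n)/n,&&v\ge0,\label{k1}\\
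k(n-v)-k(n)&\le14k(n)v/n,&&0\le v\le n/2.\label{k2}
\end{align}
Since $\varsigma=0$, these bounds give
\[
Q_Ph(n)=n(n-1)\sum_{i\ge-2}b_i\int_0^i\big(k(n)-k(n+v)\big)\ud v\le Cnk(n)(1+V(n))\le Ch(n).
\]
Births decrease $h$, so \eqref{k2} also gives $Q_Bh(n)\le8dnk(n)\le8dh(n)$. For catastrophes, we use \eqref{k2} when $J\le n/2$, and the inequality $h(n-J)\le h(n)\,n/(n-J)$ when $J>n/2$. This yields
\[
h(n-J)-h(n)\le8k(n)J+4h(n)\frac{J^2}{n(n-J)}.
\]

Fix $\eta\in(0,1)$. Let $Z^\eta$, with generator $Q^\eta$, be the process in which catastrophes with $y>1-\eta$ are suppressed. By Lemma \ref{cat},
\[
Q_C^\eta h(n)\le8nk(n)W(n)+4\eta^{-1}\Lambda((0,1])\,h(n).
\]
As $nk(n)W(n)\le2h(n)$, we have shown that $Q^\eta h(n)\le C_\eta h(n)$ for $n\ge4$. We may couple $Z$ and $Z^\eta$ so that they agree until the first suppressed catastrophe. Lemma \ref{lyap}(iii) then gives, for $N\ge4$,
\[
\PP_n(\tau_N\le t)\le e^{C_\eta t}\frac{h(n)}{h(N)}+t\int_{(1-\eta,1]}\frac{\Lambda(\ud y)}{y^2}.
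\]
Let $n\to\infty$ and then $\eta\to0$. Since $\Lambda(\{1\})=0$, the process stays infinite.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
We use the identity between generators which underlies the moment duality of \cite{GPP}, but we do not need a dual process. For bounded $\phi:\N_0\to\mathbb R$, let $R\phi(n)=\EE_n[\int_0^\zeta e^{-t}\phi(Z_t)\ud t]$. If $\phi$ vanishes at infinity and $Q\phi$ is bounded, Dynkin's formula at $T_L$, with $L\to\infty$, gives
\begin{equation}\label{res}
RQ\phi=R\phi-\phi.
\end{equation}
Let $G_n(x)=\EE_n[\int_0^\zeta e^{-t}x^{Z_t}\ud t]$. This is a power series with nonnegative coefficients, and $G_n(1)=1-\EE_n[e^{-\zeta}]$. For $\phi(j)=x^j$ with $x\in(0,1)$, we have
\begin{equation}\label{dual}
Q\phi(j)=\alpha(x)j(j-1)x^{j-2}+\mu(x)jx^{j-1}=\frac1{w(x)}\frac{\ud}{\ud x}\Big(\frac{jx^{j-1}}{s(x)}\Big).
\end{equation}
Therefore \eqref{res} becomes
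\begin{equation}\label{ode}
\big(G_n'/s\big)'(x)=\big(G_n(x)-x^n\big)w(x),\qquad0<x<1.
\end{equation}

\emph{If $Z$ is not conservative, then $\mathcal E<\infty$.} In this case $G_n(1)<1$ for some $n$. Hence $G_n(x)-x^n\le-\delta<0$ on some interval $[x_0,1)$. Since $G_n'\ge0$, integrating \eqref{ode} from $x$ towards $1$ gives $G_n'(x)\ge\delta s(x)\int_x^1w(y)\ud y$ on that interval. As $G_n$ is bounded, $\mathcal E<\infty$.

\emph{If $\mathcal E<\infty$, then $Z$ is explosive and stays infinite.} Now $w$ is integrable near $1$. Since $1/s(y)=\alpha(y)w(y)\le(2a+c)(1-y)w(y)$, it follows that $\liminf_{y\to1}1/s(y)=0$. For $x\in[1/2,1)$, let $h_x(j)=\int_x^1y^jw(y)\ud y$, which is positive and decreases to $0$ in $j$. By Fubini's theorem and \eqref{dual},
\[
Qh_x(j)=\int_x^1\frac{\ud}{\ud y}\Big(\frac{jy^{j-1}}{s(y)}\Big)\ud y=-\frac{jx^{j-1}}{s(x)}\le0.
\]
Here the integral converges absolutely, so the boundary term at $1$ exists, and it must be $0$. By Lemma \ref{lyap}(iii), $Z$ stays infinite. In particular $G_n(1/2)\to0$.

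Applying \eqref{res} to $h_x$, we get $G_n'(x)/s(x)=h_x(n)-Rh_x(n)\le h_x(n)$. Hence
\[
G_n(1)\le G_n(1/2)+\int_{1/2}^1s(x)\int_x^1y^nw(y)\,\ud y\,\ud x\longrightarrow0,
\]
by dominated convergence. Thus $\EE_n[e^{-\zeta}]\to1$, and $Z$ is explosive.

\emph{If $\mathcal E=\infty$ and $\mathcal F<\infty$, then $Z$ comes down from infinity.} By the first step, $Z$ is conservative and $G_n(1)=1$. The finiteness of $\mathcal F$ implies that $s$ is integrable near $1$. Since $G_n'(1/2)\le\sup_jj2^{1-j}=1$, integrating \eqref{ode} twice gives, for $z\in[1/2,1)$,
\[
1-G_n(z)\le r(z):=\int_z^1s(x)\Big(1+\int_{1/2}^xw(y)\ud y\Big)\ud x,
\]
and $r(z)\to0$ as $z\to1$. On the other hand, $1-G_n(z)\ge(1-z^N)(1-e^{-t})\PP_n(\tau_N>t)$. Taking $z=2^{-1/N}$, we see that Lemma \ref{lyap}(iv) applies.

\emph{If $\mathcal F=\infty$, then $Z$ stays infinite.} For $z\in(1/2,1)$, equation \eqref{ode} and the monotonicity of $G_n$ give
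\[
1\ge G_n(z)-G_n(1/2)\ge\big(G_n(1/2)-z^n\big)\int_{1/2}^zs(x)\int_{1/2}^xw(y)\,\ud y\,\ud x.
\]
Letting $n\to\infty$ and then $z\to1$, we obtain $G_n(1/2)\to0$. The claim follows, because the strong Markov property gives $G_n(1/2)\ge e^{-t}\PP_n(\tau_N\le t)\min_{j\le N}G_j(1/2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

\begin{proof}
Suppose that $Z$ comes down from infinity. Then it is conservative, and at least one of $a,c,d,\Lambda$ is nonzero. So a downward jump has positive rate from every $n\ge2$. Choose $N$ with $\inf_n\PP_n(Z_1\le N)\ge1/2$. The Markov property at time $1$ gives $q:=\inf_n\PP_n(\tau_1\le2)>0$, and therefore
\begin{equation}\label{tail}
\sup_n\PP_n(\tau_1>2j)\le(1-q)^j,\qquad j\in\N.
\end{equation}
In particular, $\sup_n\EE_n[\tau_1]<\infty$.

Let $\mathcal C$ be the closed set of states accessible from $1$, and let $n\in\mathcal C$. If $0\notin\mathcal C$, then $\PP_n(Z_3=1)\ge qe^{-3(d+\rho)}$. If $0\in\mathcal C$, then $\PP_n(Z_3=0)\ge q\PP_1(Z_1=0)>0$. In both cases Doeblin's condition holds on $\mathcal C$. Hence $\PP_1(Z_t\in\cdot)$ converges exponentially fast in total variation to a stationary distribution $\nu$. By the strong Markov property at $\tau_1$, the distance in \eqref{unif} is at most
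\[
\PP_n(\tau_1>t/2)+\sup_{u\ge t/2}\|\PP_1(Z_u\in\cdot)-\nu\|.
\]
Together with \eqref{tail}, this proves \eqref{unif}.

If $Z$ stays infinite, then $\tau_1$ and $Z_t$ tend to infinity in $\PP_n$-probability as $n\to\infty$. The measures $p_n\delta_0+(1-p_n)\nu$ form a tight family on $\N_0$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

\begin{proof}
The process is conservative by Theorem \ref{thm2}. For (i), let $f(n)=\log(n\vee1)$ and $n\ge3$. Concavity gives $Q_Bf(n)\le\mm$. Since $\varsigma=0$,
\[
-Q_Pf(n)=\sum_{i\ge-2}b_i\,n(n-1)\Big(\frac in-\log\Big(1+\frac in\Big)\Big),\qquad
-Q_Cf(n)=\int\E\Big[\log\frac n{n-J}\Big]\frac{\Lambda(\ud y)}{y^2}.
\]
All terms are nonnegative, and $J_{n,y}/n\to y$ in probability. By Fatou's lemma,
\[
\limsup_{n\to\infty}Qf(n)\le\mm-\sigma^2/2-\chi<0.
\]
So there are $\delta>0$ and $N\ge2$ with $Qf(n)\le-\delta$ for $n>N$.

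To deal with the remaining states, let $q_n^+$ and $q_n^-$ be the total rates of upward and downward jumps from $n$. The assumption forces one of $a,c,d,\Lambda$ to be nonzero, so $q_n^->0$ for $n\ge2$. Let $\phi(n)=1-z^{n\wedge N}$ with $z\in(0,1)$. Then $Q\phi(n)\le0$ for $n>N$. If $z$ is small enough, then also
\[
Q\phi(n)\le z^{n-1}\big(zq_n^+-(1-z)q_n^-\big)<0,\qquad2\le n\le N.
\]
Thus, for a large constant $A$, we have $Q(f+A\phi)(n)\le-\delta$ for all $n\ge2$. Lemma \ref{lyap}(i) gives $\EE_n[\tau_1]\le(A+\log n)/\delta$. The two consequences follow by considering the successive visits to $1$, since $\sum_i\pi_i\log(1+i)<\infty$.

In case (ii), both $\sigma^2$ and $\chi$ are finite. Choose $p\in(0,1)$ and $r$ with $\chi<r<\mm-(1+p)\sigma^2/2$, and let $h(n)=(n\vee1)^{-p}$. By Taylor's formula, dominated convergence and $\varsigma=0$,
\[
\lim_{n\to\infty}\frac{(Q_B+Q_P)h(n)}{h(n)}=-p\mm+\frac{p(1+p)}2\sigma^2<-pr.
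\]
Fix $N\ge2$ such that this ratio is at most $-pr$ for $n>N$. Let $S_t$ be the sum of $-\log(1-y)$ over all catastrophes up to time $t$. This is a subordinator with $S_t/t\to\chi$ almost surely.

Consider the finite variation process $Y_t=h(Z_t)e^{p(rt-S_t)}$. When $Z_t=n>N$, the density of its compensator is $Y_t$ times
\[
pr+\frac{(Q_B+Q_P)h(n)}{h(n)}+\int\left(\E\Big[\Big(\frac{n(1-y)}{n-J}\Big)^p\Big]-1\right)\frac{\Lambda(\ud y)}{y^2}.
\]
The integral converges absolutely because $\int y^{-1}\Lambda(\ud y)\le\chi<\infty$. Its integrand is nonpositive by \eqref{J2} and Jensen's inequality. So $Y_{t\wedge\tau_N}$ is a nonnegative supermartingale, and for every $A>0$
\[
\PP_n(\tau_N<\infty)\le\mathbb P\Big(\sup_{t\ge0}(S_t-rt)>A\Big)+e^{pA}(N/n)^p.
\]
The supremum is finite almost surely, since $r>\chi$. Letting $n\to\infty$ and then $A\to\infty$ shows that $\PP_n(\tau_N=\infty)\to1$. On this event $Y$ is almost surely bounded while $rt-S_t\to\infty$, and hence $Z_t\to\infty$. Finally, $\mm>0$ implies $\rho>0$. Arbitrarily large states are therefore accessible from every $n\in\N$, which completes the proof.
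\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} G. Berzunza Ojeda and J. C. Pardo. Branching processes with pairwise interactions. arXiv:2009.11820.

\bibitem{BP2} G. Berzunza Ojeda and J. C. Pardo. On the speed of coming down from infinity for subcritical branching processes with pairwise interactions. arXiv:2501.06684.

\bibitem{CLCZ} A. Chen, J. Li, Y. Chen and D. Zhou. Extinction probability of interacting branching collision processes. \emph{Adv. Appl. Probab.} 44 (2012), 226--259.

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel. \emph{Markov Chains with Asymptotically Zero Drift: Lamperti's Problem}. Cambridge University Press, 2025.

\bibitem{F13} C. Foucart. The impact of selection in the $\Lambda$-Wright--Fisher model. \emph{Electron. Commun. Probab.} 18 (2013). arXiv:1305.7106.

\bibitem{F19} C. Foucart. Continuous-state branching processes with competition: duality and reflection at infinity. \emph{Electron. J. Probab.} 24 (2019). arXiv:1711.06827.

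\bibitem{F22} C. Foucart. A phase transition in the coming down from infinity of simple exchangeable fragmentation-coagulation processes. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:1605.07039.

\bibitem{FR} C. Foucart and F. Rebotier. Continuous-state branching processes with L\'evy--Khintchine drift-interaction: Laplace duality and Fellerian extensions. arXiv:2605.06488.

\bibitem{FV} C. Foucart and M. Vidmar. Continuous-state branching processes with collisions: first passage times and duality. arXiv:2207.04621.

\bibitem{FZ} C. Foucart and X. Zhou. On the explosion of the number of fragments in the simple exchangeable fragmentation-coalescence processes. arXiv:2009.11173.

\bibitem{GMP} A. Gonz\'alez Casanova, V. Mir\'o Pina and J. C. Pardo. The Wright--Fisher model with efficiency. \emph{Theor. Popul. Biol.} 132 (2020).

\bibitem{GPP} A. Gonz\'alez Casanova, J. C. Pardo and J. L. P\'erez. Branching processes with interactions: subcritical cooperative regime. \emph{Adv. Appl. Probab.} 53 (2021). arXiv:1704.04203.

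\bibitem{GS} A. Gonz\'alez Casanova and D. Span\`o. Duality and fixation in $\Xi$-Wright--Fisher processes with frequency-dependent selection. \emph{Ann. Appl. Probab.} 28 (2018). arXiv:1612.04947.

\bibitem{Gr} R. C. Griffiths. The $\Lambda$-Fleming--Viot process and a connection with Wright--Fisher diffusion. \emph{Adv. Appl. Probab.} 46 (2014).

\bibitem{JZ} L. Ji and X. Zhou. Boundary behavior at infinity for simple exchangeable fragmentation-coagulation process in critical slow regime. arXiv:2504.04327.

\bibitem{La} A. Lambert. The branching process with logistic growth. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{LYZ} P.-S. Li, X. Yang and X. Zhou. A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1708.01560.

\bibitem{MT} S. P. Meyn and R. L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} 25 (1993).

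\bibitem{Sc} J. Schweinsberg. A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity. \emph{Electron. Commun. Probab.} 5 (2000).

\end{thebibliography}

\end{document}
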